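# A short proof of the dual Hoffman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetto Proença, de Carli Silva and Coutinho introduced upper bounds on the weighted stability number that are dual to Hoffman's bounds on the chromatic number. They proved that these bounds extend the ratio bound, strengthen Luz's convex quadratic bounds, and attain the Lovász theta function. We give a short proof of all of this from the definitions, based on the single matrix $D_x-D_xMD_x$. The proof uses elementary linear algebra and one separating hyperplane. It assumes no theorem about the theta function. The three such theorems used in the original proof become consequences.

## 1. The theorem

Let $G=(V,E)$ be a graph with $n\ge1$ vertices and adjacency matrix $A_G$. We write $D_x$ for the diagonal matrix with diagonal $x$, and $\langle X,Y\rangle=\operatorname{tr}XY$ for symmetric $X,Y$. The order $\ge$ is entrywise, and $\succeq$ is the semidefinite order. Throughout, $w\in\mathbb R_+^V$ is a weight vector, possibly with zero entries, and $s_i=\sqrt{w_i}$.

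As usual, $\alpha(G,w)$ is the largest weight of a stable set. The fractional chromatic number $\chi_f(G,w)$ is the minimum of $\sum_S y_S$ subject to $y\ge0$ and $\sum_S y_S\mathbf 1_S\ge w$, where $S$ ranges over the stable sets.

**The three bounds.** Let $\mathcal A$ be the set of symmetric matrices $A$ with $A_{ij}=0$ unless $ij\in E$. Let $\mathcal A^+$ be the set of nonnegative matrices in $\mathcal A$. For $A\in\mathcal A$ put
$$
M=M_A=I-A/\lambda_{\min}(A),\qquad M_0=I.
$$
Then $M\succeq0$, its diagonal entries are $1$, and $M\ge0$ if $A\ge0$. Following [1], define
$$
\begin{aligned}
H_A(w)&=\lambda_{\max}(D_sMD_s)=\lambda_{\max}(M^{1/2}D_wM^{1/2}),\\
\Upsilon_A(w)&=\max_{x\in U_A}w^Tx,\qquad U_A=\{x\ge0:\ M^{1/2}D_xM^{1/2}\preceq I\},\\
L_A(w)&=\sup_{x\ge0}f(x),\qquad\quad\ f(x)=2w^Tx-x^TD_sMD_sx .
\end{aligned}
$$
The two expressions for $H_A$ agree because $BB^T$ and $B^TB$ have the same eigenvalues for square $B$. Here $H_A$ is the weighted Hoffman bound and $\Upsilon_A$ is the dual Hoffman bound. The function $L_A$ is the weighted form of Luz's bound [9], written $\upsilon$ in [1]. It may be infinite.

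**Theta functions.** The theta body is
$$
\mathrm{TH}(G)=\{x:\ \text{some }X\text{ has }\operatorname{diag}X=x,\ \ X\succeq xx^T,\ \ X_{ij}=0\text{ for }ij\in E\}.
$$
This is the definition in [1], after taking a Schur complement. Relaxing $X_{ij}=0$ to $X_{ij}\le0$ defines $\mathrm{TH}^+(G)$. Adding the constraint $X\ge0$ instead defines $\mathrm{TH}'(G)$. All three are compact convex subsets of $[0,1]^V$. The maxima of $w^Tx$ over them are $\vartheta(G,w)$, $\vartheta^+(G,w)$ and $\vartheta'(G,w)$.

**Gauges.** Call $\kappa:\mathbb R_+^V\to\mathbb R_+$ a *gauge* if it is positively homogeneous, subadditive, nondecreasing, and zero only at $0$. These are the "positive definite monotone gauges" of [1]; for each of them, $x\mapsto\kappa(|x|)$ is a norm. The *dual* of $\kappa$ is
$$
\kappa^\circ(w)=\max\{w^Tz:\ z\ge0,\ \kappa(z)\le1\}.
$$

The following statement collects the main results of [1].

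**Theorem.** *Let $A\in\mathcal A$ and $w\in\mathbb R_+^V$.*

**(a)** *$H_A$ and $\Upsilon_A$ are gauges, each the dual of the other, and*
$$
\|w\|_\infty\le H_A(w)\le\chi_f(G,w),\qquad \alpha(G,w)\le\Upsilon_A(w)\le\|w\|_1 .
$$

**(b)** *Let $A\ne0$ and $\rho=H_A(\mathbf 1)=1-\lambda_{\max}(A)/\lambda_{\min}(A)$. If $p$ is a unit eigenvector for $\lambda_{\max}(A)$ with no zero entry, then*
$$
n/\rho\ \le\ \Upsilon_A(\mathbf 1)\ \le\ \big(\max_i p_i^{-2}\big)/\rho .
$$
*In particular, if $A\mathbf 1=\lambda_{\max}(A)\mathbf 1$, then $\Upsilon_A(\mathbf 1)$ equals the ratio bound $n/\rho$.*

**(c)** *$\Upsilon_A(w)\le L_A(w)$, with equality if $A\ge0$.*

**(d)** *With all minima attained,*
$$
\vartheta(G,w)=\min_{A\in\mathcal A}\Upsilon_A(w)=\min_{A\in\mathcal A}L_A(w),
$$
$$
\vartheta^+(G,w)=\min_{A\in\mathcal A^+}\Upsilon_A(w)=\min_{A\in\mathcal A^+}L_A(w).
$$

## 2. Previous work and what is new

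The only earlier proof of the full theorem that I know is that of [1]. For (d), it imports three theorems.

1. $\vartheta(G,w)=\min_A L_A(w)$, and its analogue for $\vartheta^+$. This is due to Luz and Schrijver [11] for $\vartheta$ with unit weights, and to de Carli Silva and Tunçel [2] in general; see also [10].
2. $\vartheta(\overline G,w)=\max_A H_A(w)$. This is due to Lovász [8]; the weighted form is in Knuth [7].
3. $\mathrm{TH}(\overline G)=\{z\ge0:\vartheta(G,z)\le1\}$. This is the antiblocker theorem of Grötschel, Lovász and Schrijver [6].

Later work of Zhou [13] and Wolff [12] gives other Hoffman-type formulas for the unweighted theta function.

**What is new is the proof.** One matrix $P(x)$ describes both the feasible region of $\Upsilon_A$ and the objective of $L_A$. This lets us compare the two programs directly, without forming the dual of either.

| Claim | Proof in [1] | Proof here |
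|---|---|---|
| $\Upsilon_A\le L_A$ | dualizes both programs, using strong duality | immediate from $P(x)$ |
| $\Upsilon_A=L_A$ for $A\ge0$ | proves $L_A$ is a gauge, finds its dual by Perron–Frobenius and pseudoinverses, then applies biduality | at a maximizer of $f$, $P(x)$ is a rescaled Laplacian |
| $\vartheta\le\Upsilon_A$ | imported theorems 2 and 3 | one trace inner product |
| equality for some $A$ | imported theorem 1 | one separating hyperplane and $2ab\le a^2+b^2$ |

Imported theorem 1 is proved here as part of (d). Imported theorems 2 and 3 are recovered in Section 4.

Several ingredients are classical.

- The multiplier in §3.4 is the Lagrangian view of $\vartheta$, which goes back to Shor. Fujie and Tamura [4] describe $\mathrm{TH}(G)$ by convex quadratic inequalities. Giandomenico, Letchford, Rossi and Smriglio [5] show that a single ellipsoid attains $\vartheta$.
- Pairing semidefinite matrices with complementary zero patterns, as in §3.3, is a form of Lovász's tensor product argument [8]. See [3] for a recent use.
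- The diagonal rescalings in §3.4 and Section 4 are standard [2, 7, 8].
- The routine parts of (a) are essentially as in [1].

## 3. Proof of the theorem

### 3.1 The matrix $P(x)$

For $x\ge0$ put
$$
P(x)=D_x-D_xMD_x .
$$
Then
$$
x\in U_A\iff H_A(x)\le1\iff P(x)\succeq0, \tag{1}
$$
$$
f(x)=w^Tx+s^TP(x)s. \tag{2}
$$

The first equivalence in (1) is the definition. For the second, put $N=I-D_x^{1/2}MD_x^{1/2}$, so that $H_A(x)\le1$ means $N\succeq0$. We have $P(x)=D_x^{1/2}ND_x^{1/2}$. On the support of $x$ this congruence is invertible, and the remaining rows and columns of $N$ are those of $I$. Hence $N\succeq0$ if and only if $P(x)\succeq0$.

Identity (2) follows from $s^TD_xs=w^Tx$ and $D_xs=D_sx$.

### 3.2 Proof of (c)

By (1) and (2), $f(x)\ge w^Tx$ on $U_A$. So $\Upsilon_A(w)\le L_A(w)$.

Now let $A\ge0$, and let $T$ be the support of $w$. The function $f$ depends only on the coordinates in $T$, and $f(x)\le\sum_i w_i(2x_i-x_i^2)$ for $x\ge0$. Hence $f$ has a maximizer $x$ on $\mathbb R_+^V$ that vanishes outside $T$.

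For each $i$, either $x_i=0$ or $\partial_if(x)=0$. Therefore
$$
0=\tfrac12x_i\,\partial_if(x)=s_i\,\big(P(x)s\big)_i .
$$
So $Q=D_sP(x)D_s$ has zero row sums. Its off-diagonal entries are nonpositive because $M\ge0$. Thus $Q$ is a weighted Laplacian:
$$
h^TQh=\sum_{i<j}(-Q_{ij})(h_i-h_j)^2\ge0\qquad\text{for all }h.
$$
Since $P(x)$ vanishes outside $T\times T$ and $s>0$ on $T$, we get $P(x)\succeq0$, that is, $x\in U_A$. Also $s^TP(x)s=\mathbf 1^TQ\mathbf 1=0$. By (2),
$$
L_A(w)=f(x)=w^Tx\le\Upsilon_A(w).\qquad\square
$$

### 3.3 Proof of (d): every bound is at least theta

Let $\operatorname{diag}X=x$ and $X\succeq xx^T$. Two positive semidefinite matrices have nonnegative inner product. So for every $h\in\mathbb R^V$,
$$
0\le\langle D_hMD_h,\ X-xx^T\rangle=h^TP(x)h+2\sum_{ij\in E}h_ih_jM_{ij}X_{ij}.
$$

If $X$ vanishes on the edges, the last sum is zero, and $P(x)\succeq0$.

If instead $X_{ij}\le0$ on the edges and $A\ge0$, the last sum is nonpositive for $h\ge0$. The off-diagonal entries of $P(x)$ are also nonpositive. Hence $h^TP(x)h\ge|h|^TP(x)|h|\ge0$ for every $h$.

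By (1), we have shown
$$
\mathrm{TH}(G)\subseteq U_A\quad(A\in\mathcal A),\qquad \mathrm{TH}^+(G)\subseteq U_A\quad(A\in\mathcal A^+). \tag{3}
$$
Together with (c), this gives $\vartheta(G,w)\le\Upsilon_A(w)\le L_A(w)$ for all $A\in\mathcal A$, and the same with $\vartheta^+$ for $A\in\mathcal A^+$.

### 3.4 Proof of (d): some bound is at most theta

The following lemma handles the normalization in the definition of $M_A$.

**Lemma.** *Let $Z\succeq0$ have $Z_{ij}=0$ for all distinct nonadjacent $i,j$, and put $d_i=\sqrt{Z_{ii}}$. Then $Z\le D_dM_AD_d$ entrywise for some $A\in\mathcal A$. If $Z\ge0$, we can take $A\in\mathcal A^+$.*

*Proof.* Put $B_{ij}=Z_{ij}/(d_id_j)$ if $i\ne j$ and $d_id_j>0$, and $B_{ij}=0$ otherwise. Rows of $Z$ with $d_i=0$ vanish, so $Z=D_d(I+B)D_d$ and $I+B\succeq0$.

If $E$ is empty, take $A=B=0$. Otherwise, $\lambda_{\min}(B+tA_G)$ is at least $-1$ at $t=0$ and tends to $-\infty$ as $t\to\infty$. Choose $t\ge0$ where it equals $-1$, and put $A=B+tA_G$. Then $M_A=I+A\ge I+B$, and $A\ge0$ if $Z\ge0$. $\square$

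We treat both lines of (d) together. For the first, let $\theta=\vartheta(G,w)$, and let $K$ be the set of symmetric matrices that vanish on the edges. For the second, let $\theta=\vartheta^+(G,w)$, and let $K$ be the set of symmetric matrices that are nonpositive on the edges. In both cases, writing $x=\operatorname{diag}X$,
$$
\theta=\max\{w^Tx:\ X\in K,\ X-xx^T\succeq0\}.
$$

**A multiplier.** There is $Z\succeq0$ such that
$$
w^Tx+\langle Z,\ X-xx^T\rangle\le\theta\qquad\text{for all }X\in K. \tag{4}
$$
This is the usual Lagrange multiplier argument, which we include in full. The set
$$
C=\{(r,Y):\ r<w^Tx\text{ and }Y\prec X-xx^T\text{ for some }X\in K\}
$$
is open and does not contain $(\theta,0)$. It is convex, because $h^T(X-xx^T)h$ is concave in $X$ for each $h$. By the separating hyperplane theorem, there are a real $\mu$ and a symmetric $Z$ with $\mu r+\langle Z,Y\rangle<\mu\theta$ on $C$.

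Taking $X=I/(2n)$ shows that $(-1,-hh^T)\in C$ for every $h$. The case $h=0$ gives $\mu>0$, so we may scale to $\mu=1$. Letting $h$ grow gives $Z\succeq0$. Passing to the closure of $C$ gives (4).

**From the multiplier to $A$.** The entries of $X\in K$ at distinct nonadjacent pairs are unrestricted, so (4) forces $Z$ to vanish there. In the $\vartheta^+$ case, letting $X_{ij}\to-\infty$ on an edge also forces $Z_{ij}\ge0$. Take $A$ and $d$ from the Lemma, with $A\in\mathcal A^+$ in the $\vartheta^+$ case.

Putting $X=D_y$ in (4) and using $Z\le D_dMD_d$, we get
$$
\sum_i(w_i+d_i^2)\,y_i-y^TD_dMD_dy\le\theta\qquad\text{for all }y\ge0. \tag{5}
$$
If $d_i=0$, then letting $y_i\to\infty$ shows that $w_i=0$. So for any $x\ge0$ there is $y\ge0$ with $D_dy=D_sx$. Since $2s_id_i\le w_i+d_i^2$, inequality (5) gives
$$
f(x)=\sum_i2s_id_i\,y_i-y^TD_dMD_dy\le\theta .
$$
Thus $L_A(w)\le\theta$. With §3.3, this proves (d), including attainment. $\square$

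### 3.5 Proof of (a) and (b)

By the Rayleigh principle,
$$
H_A(x)=\max_{\|c\|_2=1}\ \sum_i x_i\,(M^{1/2}c)_i^2 . \tag{6}
$$
So $H_A$, like $\Upsilon_A$, is a maximum of linear forms with nonnegative coefficients. Both are therefore positively homogeneous, subadditive and nondecreasing.

The diagonal of $D_sMD_s$ is $w$, so $H_A(w)\ge\|w\|_\infty$. Hence $U_A$ is a compact subset of $[0,1]^V$, and $\Upsilon_A(w)\le\|w\|_1$.

For a stable set $S$ we have $P(\mathbf 1_S)=0$, so $\mathbf 1_S\in U_A$. This gives $\alpha(G,w)\le\Upsilon_A(w)$. It also gives $H_A(w)\le\sum_Sy_S$ whenever $y\ge0$ and $w\le\sum_Sy_S\mathbf 1_S$, so $H_A(w)\le\chi_f(G,w)$. The two lower bounds show that $H_A$ and $\Upsilon_A$ vanish only at $0$, so both are gauges.

By (1), $\Upsilon_A=H_A^\circ$. Hence $w^Tz\le H_A(w)\Upsilon_A(z)$ for $z\ge0$, which gives $\Upsilon_A^\circ\le H_A$. Conversely, let $c$ attain (6) at $x=w$, and put $z_i=(M^{1/2}c)_i^2$. Then $w^Tz=H_A(w)$, and $\Upsilon_A(z)\le1$ by (6). So $\Upsilon_A^\circ=H_A$, proving (a).

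For (b), the lower bound holds because $\mathbf 1/\rho\in U_A$. Since $Mp=\rho p$, taking $c=p$ in (6) gives $\rho\sum_ip_i^2x_i\le1$ for all $x\in U_A$. This gives the upper bound. The two bounds agree when $p=\mathbf 1/\sqrt n$. $\square$

The proof of the theorem is complete.

## 4. Consequences

This section is not needed for the theorem. It recovers the descriptions of the theta bodies in [1], together with imported theorems 2 and 3. Put
$$
\mathcal H_A=\{z\ge0:\ \Upsilon_A(z)\le1\}.
$$

**Corollary.** *We have $\vartheta(\overline G,w)=\max_{A\in\mathcal A}H_A(w)$ and*
$$
\mathrm{TH}(G)=\bigcap_{A\in\mathcal A}U_A,\qquad
\mathrm{TH}(\overline G)=\bigcup_{A\in\mathcal A}\mathcal H_A=\{z\ge0:\ \vartheta(G,z)\le1\}.
$$
*The same holds over $\mathcal A^+$, with $\vartheta^+,\mathrm{TH}^+$ for $G$ and $\vartheta',\mathrm{TH}'$ for $\overline G$.*

*Proof.* For the first formula we may assume $w\ne0$. Given $A$, let $p$ be a unit eigenvector of $D_sMD_s$ for $\lambda=H_A(w)>0$, and put $y=MD_sp/\sqrt\lambda$. Cauchy–Schwarz for the form $M$ gives $M\succeq yy^T$. So $X=D_yMD_y$ certifies that $x=(y_i^2)_i$ lies in $\mathrm{TH}(\overline G)$. Moreover $w^Tx=\|D_sy\|_2^2=\lambda$. If $A\ge0$, then $|p|$ also maximizes the Rayleigh quotient, so we may take $p\ge0$ and obtain $X\ge0$.

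Conversely, let $X$ certify an optimal point $x$ of $\mathrm{TH}(\overline G)$ or $\mathrm{TH}'(\overline G)$. Apply the Lemma to $Z=X$. The resulting $A$, which is nonnegative in the second case, satisfies
$$
(w^Tx)^2\le w^TXw\le w^TD_dMD_dw\le H_A(w)\,\|D_ds\|_2^2=H_A(w)\,w^Tx .
$$
This proves the first formula in both cases.

For the set identities we use a standard fact. A nonempty compact convex down-closed subset of $\mathbb R_+^V$ is cut out of $\mathbb R_+^V$ by its valid inequalities with nonnegative coefficients. To see this, separate a point from the set and replace the separating vector by its positive part. The fact applies to all three theta bodies: they are convex, and zeroing a row and the corresponding column of $X$ preserves their constraints.

If $x\in\bigcap_AU_A$, then (d) gives $w^Tx\le\vartheta(G,w)$ for all $w\ge0$. So $x\in\mathrm{TH}(G)$. The reverse inclusion is (3).

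By (d) again, $\bigcup_A\mathcal H_A=\{z\ge0:\vartheta(G,z)\le1\}$, which is compact, convex and down-closed. By (a), the maximum of $w^Tz$ over this set is $\max_AH_A(w)=\vartheta(\overline G,w)$. So the set is $\mathrm{TH}(\overline G)$. The same two arguments apply over $\mathcal A^+$. $\square$

**Remark (the dual program).** The set
$$
\{z\ge0:\ z\le\operatorname{diag}(M^{1/2}YM^{1/2})\text{ for some }Y\succeq0\text{ with }\operatorname{tr}Y\le1\}
$$
is compact, convex and down-closed, and the maximum of $w^Tz$ over it is $H_A(w)$. So it equals $\mathcal H_A$; this is how [1] defines $\mathcal H_A$. By homogeneity,
$$
\Upsilon_A(w)=\min\{\operatorname{tr}Y:\ Y\succeq0,\ \operatorname{diag}(M^{1/2}YM^{1/2})\ge w\}.
$$
For $A\ge0$, take the maximizer $x$ from §3.2 and put $v=M^{1/2}D_sx$. Then $M^{1/2}v\ge s$. This holds on $T$ because $\partial_if(x)\le0$, and outside $T$ because $M\ge0$. Also $\|v\|_2^2=w^Tx=\Upsilon_A(w)$. Thus $Y=vv^T$ is optimal, which recovers the rank-one result of [1].
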